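\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Lensing by radially symmetric masses]{On the number of images lensed by radially symmetric masses: failure of the linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Khavinson and G. Neumann (2006) proved that a gravitational lens made of $n$ point masses produces at most $5n-5$ images, and that the same bound holds for $n$ radially symmetric masses if only the images outside their supports are counted. We show that no linear bound holds once all images are counted, even when the masses are positive and are translated and dilated copies of one prescribed profile. For every continuous compactly supported profile, and for the Gaussian and all other S\'ersic profiles, there are lenses with at least $cn^2$ images. For every smooth profile, including the Plummer and cored isothermal models, there are lenses with at least $\sqrt{32/27}\,n^{3/2}+O(n)$ images. We also give a smooth decreasing profile for which the maximal number of images has order exactly $n^2$. Several open problems are discussed at the end.
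\end{abstract}

\maketitle

\section{Introduction}

Light passing a massive object is deflected, and a single background source may therefore be seen at several positions. The image counting problem asks how many positions are possible. For $n\ge2$ point masses in one lens plane, H. Witt \cite{Witt} obtained the upper bound $n^2+1$. S. Mao, A. Petters, and H. Witt \cite{MPW} found lenses with $3n+1$ images and asked whether the maximum is linear in $n$. S. Rhie \cite{Rhie} constructed lenses with $5n-5$ images, and D. Khavinson and G. Neumann \cite{KN} used holomorphic dynamics to show that this number cannot be exceeded. We refer to \cite{PW} for a survey and to \cite{KLP}, \cite{An} for recent work on point masses in several planes.

Galaxies and dark matter halos are extended objects, and the simplest models for them are radially symmetric. Outside its support such a mass deflects light exactly as a point mass does, which gives the following result from the last section of \cite{KN}.

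\begin{thm}[Khavinson, Neumann \cite{KN}]\label{thm:KN}
A lens without external shear consisting of $n\geq 2$ continuous, radially symmetric, compactly supported mass densities produces at most $5n-5$ images outside the support of the masses.
\end{thm}

It is remarked in \cite{KN} that images may also be seen inside the support when the matter is not luminous. Theorem \ref{thm:KN} gives no information about those images, nor about the standard models whose support is the whole plane. The difficulty is that the lens map is not harmonic where the density varies. Image counts for extended masses have mostly been obtained for one or two objects; see \cite{FKK}, \cite{BE} for an elliptical galaxy, \cite{WE} for a Plummer galaxy with a central black hole, and \cite{SE} for two isothermal spheres. For arbitrary mass distributions there is no bound at all \cite[Sec.~2.2]{PW}, so we fix the shape of the masses and consider the question of Mao, Petters, and Witt in that setting.

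\begin{prob}\label{prob:main}
For $n$ radially symmetric masses with a given profile, is the total number of images bounded by a linear function of $n$?
\end{prob}

We have not seen an answer conjectured in print, and we know of no earlier superlinear lower bound for any fixed radially symmetric profile. The results below give a negative answer for all compactly supported profiles and for all smooth ones.

\subsection{Quadratically many images}

By a \emph{profile} we mean a continuous function $\kappa:[0,\infty)\to[0,\infty)$ that tends to zero at infinity and is not identically zero. Its enclosed mass and its potential are
\[
M(r)=2\int_0^r\kappa(\rho)\rho\,d\rho,\qquad \phi(z)=\int_0^{|z|}\frac{M(r)}{r}\,dr .
\]
Then $\phi\in C^2(\CC)$, $\Delta\phi=2\kappa(|z|)$, and $M(r)=o(r^2)$ as $r\to\infty$. A \emph{lens with $n$ masses} is described by a potential
\be\label{eq:psi}
\psi(z)=\sum_{j=1}^n m_j\,\phi\Big(\frac{z-a_j}{t_j}\Big),\qquad a_j\in\CC,\quad m_j>0,\quad t_j>0 .
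\ee
The masses are allowed to overlap. The images of a source at $w\in\CC$ are the critical points of the time delay function $T(z)=\frac12|z-w|^2-\psi(z)$, i.e., the solutions of the lens equation
\be\label{eq:lens}
w=z-\sum_{j=1}^n m_j\frac{M(|z-a_j|/t_j)}{\ol z-\ol{a_j}} .
\ee
Let $N_\kappa(n)$ denote the supremum of the number of images over all lenses \eqref{eq:psi} and all sources $w$ that are regular values of the right hand side of \eqref{eq:lens}. Thus only nondegenerate images are counted.

When the total mass is finite we normalize it by $M(\infty)=1$, which does not change the class of lenses. We say that $\kappa$ has \emph{regular moments} if its total mass and all of its moments
\[
L(p)=\int_0^\infty r^p\,dM(r),\qquad p\geq1,
\]
are finite, and there is a constant $A\geq 1$ such that
\be\label{eq:regular}
L(2p)^{1/(2p)}\le A\,L(p)^{1/p}\qquad\text{for all }p\ge1 .
\ee
Every compactly supported profile has regular moments, since $L(p)^{1/p}$ is then increasing and bounded. So does every S\'ersic profile, where $\kappa(r)$ is proportional to $\exp(-r^\gamma)$ with $\gamma>0$. Indeed, in that case $L(p)=\Gamma(\frac{p+2}{\gamma})/\Gamma(\frac2\gamma)$, so that $L(p)^{1/p}$ is comparable to $p^{1/\gamma}$. This family contains the Gaussian, exponential, and de Vaucouleurs profiles. Our main result is the following.

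\begin{thm}\label{thm:main}
Let $\kappa$ be a profile with regular moments. There is a constant $c>0$, depending only on $A$, such that
\[
N_\kappa(n)\ge c\,n^2\qquad\text{for all sufficiently large } n.
\]
\end{thm}

For a compactly supported profile, Theorem \ref{thm:KN} shows that all but at most $5n-5$ of these images lie in the support of the masses. The images that it leaves uncounted can therefore outnumber the others by a factor of order $n$.

\subsection{Smooth profiles}

Condition \eqref{eq:regular} excludes profiles with a power law tail, such as the Plummer profile $(1+r^2)^{-2}$ and the cored isothermal profile $(1+r^2)^{-1/2}$. Call $\kappa$ \emph{smooth} if $z\mapsto\kappa(|z|)$ belongs to $C^\infty(\CC)$. A second construction applies to all such profiles, whatever their rate of decay.

\begin{thm}\label{thm:smooth}
For every smooth profile $\kappa$ we have
\[
N_\kappa(n)\ge\sqrt{\tfrac{32}{27}}\;n^{3/2}+O(n),\qquad (n\to\infty).
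\]
\end{thm}

For the Plummer profile, the terms in \eqref{eq:lens} are constant multiples of $(z-a_j)/(|z-a_j|^2+t_j^2)$. This is the usual way of softening a point mass. Hence the linear bound for point masses does not survive softening, if the softening lengths are allowed to differ.

When the core is flat, the same method gives quadratically many images, and in a rational example this is the true order of growth.

\begin{thm}\label{thm:flat}
Let $\kappa$ be a smooth profile of finite mass with $\kappa''(0)=0$. Then $N_\kappa(n)\ge(n-12)^2-1$ for all $n\ge14$. For the decreasing profile $\kappa(r)=(1+2r^2)/(1+r^2+r^4)^2$ we have
\[
(n-12)^2-1\le N_\kappa(n)\le(4n+1)^2,\qquad n\geq 14.
\]
\end{thm}

\subsection{Comparison with other constructions}

In each of our examples, one of the two real equations in \eqref{eq:lens} approximately describes a family of lines or circles, and the other has many solutions on every member of the family. Splitting one equation into lines through a point is the device behind Wilmshurst's harmonic polynomials with $n^2$ zeros \cite{W}. It is also used, with a random second equation, by Lundberg \cite{Lund} and by Lundberg and Thomack \cite{LT}. What has to be supplied here is a way of producing such a system from a small number of \emph{positive} masses of a given shape.

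We also use two familiar operations from the theory of point lenses, namely, placing masses on a regular polygon \cite{MPW} and inserting a small mass in order to split an image \cite{Rhie}, \cite{SLL}. Prescribing the leading Taylor terms of a potential by small positive sources is the idea behind the recent counterexample to Maxwell's conjecture on point charges \cite{ABK}. We need this to arbitrary order, and we control the number of sources with Carath\'eodory's theorem, as is customary in the theory of positive quadrature \cite{Richter}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the criterion that we use to locate images. In Section \ref{sec:main} we prove Theorem \ref{thm:main}. We build a radial potential that oscillates about a high power of the radius, and we approximate a harmonic function by point masses. Both steps are accurate to an exponentially small error and require only linearly many masses. In Section \ref{sec:smooth} we show that every polynomial of degree $d$ is a rescaled limit of time delay functions of lenses with about $d^2/2$ masses, and we deduce Theorems \ref{thm:smooth} and \ref{thm:flat}. Section \ref{sec:concl} describes what remains open.

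\section{A criterion for the existence of images}\label{sec:prelim}

Let $(u,v)$ be Cartesian, polar, or logarithmic polar coordinates, and let $f$ be a real $C^1$ function. A closed coordinate rectangle is a \emph{box for $f$} if the following two conditions hold.
\begin{enumerate}
\item $\partial_uf$ is positive on one of the two sides $u=\mathrm{const}$ and negative on the other.
\item $\partial_vf$ is positive on one of the two sides $v=\mathrm{const}$ and negative on the other.
\end{enumerate}
By the Poincar\'e--Miranda theorem \cite{Kulpa}, a box contains a critical point of $f$, which necessarily lies in its interior. A box for $f$ is also a box for any function whose gradient is sufficiently close to $\nabla f$ on the rectangle. We say that $f$ \emph{has $S$ boxes} if it has $S$ boxes with pairwise disjoint interiors.

\begin{lemma}\label{lemma:box}
Let $\psi$ be the potential of a lens with at most $n$ masses. If $\frac12|z-w|^2-\psi$ has $S$ boxes for some $w$, or if $\psi$ itself has $S$ boxes, then $N_\kappa(n)\ge S$.
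\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:box}]
In the first case, add masses with very small weights until there are exactly $n$. Then move $w$ slightly so that it becomes a regular value, which is possible by Sard's theorem for $C^1$ maps of the plane. The boxes persist, and each contains an image. In the second case, $\frac12|z|^2-\Lambda\psi$ has $S$ boxes when $\Lambda$ is large, and the first case applies to the lens $\Lambda\psi$.
\end{proof}

We will also use that point masses are limits of our masses. If $M(\infty)=1$, then
\be\label{eq:point}
\nabla\Big[\phi\Big(\frac{z-a}{t}\Big)\Big]=\frac{M(|z-a|/t)}{\ol z-\ol a}\longrightarrow\nabla\log|z-a|,\qquad(t\to0),
\ee
uniformly on compact subsets of $\CC\setminus\{a\}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $\kappa$ has regular moments, $k\ge100$ is an integer, and $J=\lfloor k/(10\pi)\rfloor$. The constants $C,C_1,C_2,\dots$ depend only on $A$. The theorem will follow from the next two propositions.

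\begin{prop}\label{prop:radial}
There exist a number $\delta\in[e^{-Ck},1]$, points $-\frac1{10}\le u_{-J}<\dots<u_J\le\frac1{10}$, and at most $2J+2$ pairs of positive numbers $(m_i,t_i)$ with $\sum m_i\le e^{Ck}$, such that the function
\[
F(u)=\sum_i m_i\big(1-M(e^u/t_i)\big)
\]
satisfies
\be\label{eq:osc}
\big|e^{ku_j}F(u_j)-1-(-1)^j\delta\big|\le\delta/4,\qquad -J\le j\le J .
\ee
\end{prop}

\begin{prop}\label{prop:harmonic}
Let $G$ be holomorphic in a neighborhood of the disk $|z-1|\le\frac23$, and suppose that $|G|\le B$ on this disk, where $B>0$. For each $N\ge1$ there are points $a_0,\dots,a_{2N}$ on the circle $|z-1|=\frac13$ and positive numbers $\mu_0,\dots,\mu_{2N}$ such that
\[
\Big|G(z)-\sum_{j=0}^{2N}\frac{\mu_j}{z-a_j}\Big|\le12B\,2^{-N},\qquad |z-1|\le\tfrac16 .
\]
\end{prop}

\subsection{A preparatory lemma}

Replacing $\kappa(r)$ by $b^2\kappa(br)$ with $b>0$ changes neither the class of lenses, nor the total mass, nor the constant $A$. In proving Proposition \ref{prop:radial} we may therefore assume that $L(k)=1$, so that $L(2k)\le A^{2k}$. The formula for $L$ defines a holomorphic function $L(\sigma)$ in the half-plane $\re\sigma>0$.

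\begin{lemma}\label{lemma:mellin}
Suppose that $L(k)=1$. There is $\tau\in[k,2k]$ such that
\[
\delta:=\Big|\frac{k\,L(k+i\tau)}{k+i\tau}\Big|
\]
satisfies $e^{-C_1k}\le\delta\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:mellin}]
The upper bound holds for every $\tau$, since $|L(k+i\tau)|\le L(k)=1$. By H\"older's inequality, $|L(ks)|\le A^{2k}$ in the strip $0<\re s<2$. Let $I=\{1+iy:1\le y\le2\}$, and let $\omega$ be the harmonic measure of $I$ at the point $s=1$ in the complement of $I$ in the strip. This is an absolute constant in $(0,1)$. The two constants theorem \cite[Ch.~4]{Ransford} gives
\[
1=L(k)\le\Big(\max_{s\in I}|L(ks)|\Big)^{\omega}A^{2k(1-\omega)} .
\]
Hence $|L(k+i\tau)|\ge A^{-2k(1-\omega)/\omega}$ for some $\tau\in[k,2k]$. Since $|k+i\tau|\le\sqrt5\,k$, the lemma follows.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:radial} and \ref{prop:harmonic}}

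\begin{proof}[Proof of Proposition \ref{prop:radial}]
Assume that $L(k)=1$, and take $\tau$ and $\delta$ from Lemma \ref{lemma:mellin}. We first work with a continuous family of concentric masses. For $r>0$ and $\re\sigma>0$, Fubini's theorem gives
\be\label{eq:mellin}
\int_0^\infty\big(1-M(r/t)\big)t^{-\sigma-1}\,dt=\int_0^\infty\int_{r/x}^\infty t^{-\sigma-1}\,dt\,dM(x)=\frac{L(\sigma)}{\sigma}\,r^{-\sigma}.
\ee
Choose $\theta\in\RR$ with $e^{i\theta}kL(k+i\tau)/(k+i\tau)=\delta$, and consider the positive measure
\[
d\nu(t)=k\,t^{-k-1}\big(1+\re(e^{i\theta}t^{-i\tau})\big)\,dt,\qquad t>0 .
\]
Applying \eqref{eq:mellin} with $\sigma=k$ and with $\sigma=k+i\tau$, we obtain
\be\label{eq:exact}
e^{ku}\int_0^\infty\big(1-M(e^u/t)\big)\,d\nu(t)=1+\delta\cos(\tau u),\qquad u\in\RR .
\ee
Set $u_j=\pi j/\tau$ for $|j|\le J$. Then $|u_j|\le\pi J/k\le\frac1{10}$, and the right hand side of \eqref{eq:exact} equals $1+(-1)^j\delta$ at $u=u_j$.

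Next we truncate $\nu$ so that its total mass becomes finite. By Markov's inequality, $1-M(r/t)\le(At/r)^{2k}$. With $t_0=e^{-C_1}/(16A^2)$ and $r\ge\frac12$, this gives
\[
r^k\int_0^{t_0}\big(1-M(r/t)\big)\,d\nu(t)\le2\Big(\frac{A^2t_0}{r}\Big)^k\le2\cdot8^{-k}e^{-C_1k}\le\frac\delta4 .
\]
Thus restricting $\nu$ to $[t_0,\infty)$ changes the left hand side of \eqref{eq:exact} by at most $\delta/4$ at each $u_j$. The restricted measure has total mass $m\le2t_0^{-k}\le e^{Ck}$.

Finally, consider the bounded continuous curve
\[
t\mapsto\big(1-M(e^{u_j}/t)\big)_{|j|\le J}\in\RR^{2J+1},\qquad t\ge t_0 .
\]
Its mean with respect to the probability measure $m^{-1}\nu|_{[t_0,\infty)}$ belongs to its convex hull, as is true of the mean of any integrable random vector in finite dimensions. By Carath\'eodory's theorem the mean is a convex combination of at most $2J+2$ points of the curve. We take the corresponding parameters as the $t_i$, and $m$ times the nonzero coefficients as the $m_i$. Then $\sum m_i=m$ and \eqref{eq:osc} holds.
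\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harmonic}]
Put $\xi=3(z-1)$ and write $G=\sum_{l\ge0}g_l\xi^l$. Cauchy's estimates give $|g_l|\le B2^{-l}$. Let $\omega_0,\dots,\omega_{2N}$ be the roots of unity of order $2N+1$, and define
\[
\nu_j=\frac1{2N+1}\Big(5B-2\re\sum_{l=0}^{N-1}g_l\,\omega_j^{l+1}\Big).
\]
Since $\sum|g_l|\le2B$, each $\nu_j$ is positive. Moreover, $\sum\nu_j=5B$.

The coefficient of $\xi^l$ in $\sum_j\nu_j/(\xi-\omega_j)$ is $-\sum_j\nu_j\omega_j^{-l-1}$. By orthogonality of the powers of the $\omega_j$ it equals $g_l$ for $0\le l<N$, and for all $l$ its modulus is at most $5B$. Therefore, for $|\xi|\le\frac12$,
\[
\Big|G-\sum_j\frac{\nu_j}{\xi-\omega_j}\Big|\le\sum_{l\ge N}6B\,2^{-l}=12B\,2^{-N}.
\]
It remains to take $a_j=1+\omega_j/3$ and $\mu_j=\nu_j/3$.
\end{proof}

\subsection{Construction of the lens}

We use the coordinates $z=e^{u+iv}$ on the square $K=\{|u|\le\frac1{10},\,|v|\le\frac1{10}\}$. This square lies in the disk $|z-1|\le\frac16$, because $e^{\sqrt2/10}-1<\frac16$. With the data from Proposition \ref{prop:radial} and $m=\sum m_i$, define
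\[
\psi_1(z)=\sum_im_i\,\phi(z/t_i),\qquad h(z)=\re\Big(-m\log z-\frac{z^{-k}}{k}\Big),\qquad f=\psi_1+h .
\]
We have $\partial_u\psi_1=m-F(u)$ and $\partial_v\psi_1=0$, so that
\be\label{eq:system}
e^{ku}\,\partial_uf=\cos kv-e^{ku}F(u),\qquad e^{ku}\,\partial_vf=\sin kv .
\ee
The second expression vanishes on the rays $v=2\pi l/k$, and the first is the same oscillating function of $u$ on each of these rays.

Consider the rectangles
\[
R_{j,l}=[u_j,u_{j+1}]\times\Big[\frac{2\pi l-\delta}{k},\frac{2\pi l+\delta}{k}\Big],\qquad -J\le j<J,\quad|l|\le\frac{J-1}2 .
\]
They lie in $K$, their interiors are disjoint, and there are at least $2J(J-1)$ of them. On each one we have $1-\delta/2\le\cos kv\le1$. By \eqref{eq:osc} and \eqref{eq:system}, on a side $u=u_j$,
\[
e^{ku}\,\partial_uf\le-\tfrac34\delta\quad(j\text{ even}),\qquad e^{ku}\,\partial_uf\ge\tfrac14\delta\quad(j\text{ odd}).
\]
On the other two sides $e^{ku}\partial_vf=\pm\sin\delta$, and $\sin\delta\ge\delta/2$. Hence every $R_{j,l}$ is a box for $f$. It remains a box after any perturbation that changes $\partial_uf$ and $\partial_vf$ on $K$ by less than
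\[
\eta:=\tfrac14\delta\,e^{-k/10}\ge e^{-C_2k}.
\]

We now replace $h$ by point masses. Apply Proposition \ref{prop:harmonic} to $G(z)=-m/z+z^{-k-1}$ with $B=3m+3^{k+1}\le e^{C_3k}$, and let
\[
\tilde h(z)=\sum_{j=0}^{2N}\mu_j\log|z-a_j| .
\]
On $K$ we have $|\nabla(h-\tilde h)|=|G-\sum\mu_j/(z-a_j)|$ and $|z|\leq \frac76$. So the derivatives of $h-\tilde h$ with respect to $u$ and $v$ are at most $14B\,2^{-N}$ in modulus. This is less than $\eta$ for $N=\lceil C_4k\rceil$. Thus all the $R_{j,l}$ are boxes for $\psi_1+\tilde h$.

The points $a_j$ lie outside $K$. By \eqref{eq:point}, the same rectangles are boxes for
\[
\psi(z)=\psi_1(z)+\sum_{j=0}^{2N}\mu_j\,\phi\Big(\frac{z-a_j}{t}\Big)
\]
when $t$ is small. This is a lens with at most $(2J+2)+(2N+1)\le C_5k$ masses. Given a large $n$, take $k=\lfloor n/C_5\rfloor$. Lemma \ref{lemma:box} gives $N_\kappa(n)\ge2J(J-1)\ge cn^2$, which completes the proof of Theorem \ref{thm:main}.\qed

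\section{Proof of Theorems \ref{thm:smooth} and \ref{thm:flat}}\label{sec:smooth}

In this section $\kappa$ is smooth, so $\phi\in C^\infty(\CC)$ by elliptic regularity. We write $z=x+iy$ and recall that $|\nabla\phi(z)|=o(|z|)$ and $\phi(z)=o(|z|^2)$ at infinity. For $d\ge2$, let $V_d$ be the space of real polynomials in $x,y$ all of whose terms have degree between $2$ and $d$. Its dimension is
\[
D_d=\tfrac12(d+1)(d+2)-3 .
\]
Both theorems rest on the following statement, which allows us to replace $\frac12|z-w|^2$ by an arbitrary polynomial at the cost of $D_d$ additional masses.

\begin{prop}\label{prop:poly}
Let $Q$ be a real polynomial in $x,y$ of degree at most $d$, and let $\psi_0$ be the potential of a lens with at most $b$ masses. If $Q-\psi_0$ has $S$ boxes, then $N_\kappa(n)\ge S$ for all $n\ge D_d+b$.
\end{prop}

\subsection{Preparatory lemmas}

For a smooth function $f$, let $\pi f\in V_d$ be the sum of the terms of degrees $2,\dots,d$ in its Taylor expansion at the origin.

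\begin{lemma}\label{lemma:cone}
Let $\Gamma\subseteq V_d$ be the convex cone generated by the polynomials $\pi[\phi((z-a)/t)]$ with $a\in\CC$ and $t>0$. Then $\frac12|z|^2$ is an interior point of $\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:cone}]
Suppose not. Then there is a nonzero linear functional $\ell$ on $V_d$ with $\ell\ge0$ on $\Gamma$ and $\ell(|z|^2)\le0$. We can write $\ell(\pi f)=(P(\partial)f)(0)$, where $P=P_l+\dots+P_d$, each $P_i$ is a homogeneous real polynomial of degree $i$, $P_l\ne0$, and $l\ge2$. Taking $a=-t\zeta$ gives
\[
\sum_{i=l}^dt^{-i}\,(P_i(\partial)\phi)(\zeta)\ge0,\qquad\zeta\in\CC,\quad t>0 .
\]
Multiplying by $t^l$ and letting $t\to\infty$, we find that $g:=P_l(\partial)\phi$ is nonnegative in the whole plane.

\noindent{\bf Claim.} The function $g$ vanishes identically.

If $l$ is odd, then $g$ is an odd function, and the Claim follows. If $l=2$, write $P_2(\partial)=\alpha\partial_x^2+\beta\partial_x\partial_y+\gamma\partial_y^2$. Then $2(\alpha+\gamma)=\ell(|z|^2)\le0$. Since $\phi$ is radial, the mean of $g$ over the circle $|z|=r$ is $\frac12(\alpha+\gamma)\Delta\phi=(\alpha+\gamma)\kappa(r)\le0$, and again $g\equiv0$. If $l\ge4$, take a nonnegative smooth compactly supported function $\chi$ equal to $1$ near the origin. Integration by parts gives
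\[
\int\chi(z/R)\,g(z)\,dA=R^{-l}\int\phi(z)\,(P_l(-\partial)\chi)(z/R)\,dA=o(R^{4-l}),\qquad(R\to\infty).
\]
The right hand side tends to zero, so $g\equiv0$. This proves the Claim.

It follows that $P_l(\partial)^2\phi=0$. As $\phi$ is radial, the same holds for every rotation of the polynomial $P_l^2$. The average of these rotations is a positive multiple of $(x^2+y^2)^l$, and therefore $\Delta^l\phi=0$. A smooth radial function with this property is a polynomial in $|z|^2$. (Use induction on $l$, noting that smooth radial harmonic functions are constant and that $\Delta$ maps the polynomials in $|z|^2$ onto themselves.) Since $\phi=o(|z|^2)$, we conclude that $\phi$ is constant. This contradicts $\kappa\not\equiv0$.
\end{proof}

\begin{lemma}\label{lemma:bumps}
For each $b\ge0$ there is a potential $W$ of a lens with $b$ masses, and there are points $x_0<x_1<\dots<x_{2b+1}$, such that $g(x):=x-\partial_xW(x,0)$ has sign $(-1)^{i+1}$ at $x_i$ for each $i$.
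\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:bumps}]
For $b=0$ take $W=0$, $x_0=-1$, and $x_1=1$. Suppose that $W$ has been constructed for some $b$. Choose $x_*\in(x_0,x_1)$ with $g(x_*)=0$, and let $K_*$ be a Lipschitz constant for $g$ on $[x_0,x_1]$. Write $\beta(x)=\partial_x\phi(x,0)$, which is an odd function with $\beta(x)=M(x)/x$ for $x>0$. Fix $\rho>0$ with $\beta(\rho)>0$, and then fix $m$ with $m\beta(\rho)>K_*\rho$.

Adding the mass $mt^2\phi((z-x_*)/t)$ to $W$ replaces $g$ by
\[
\tilde g(x)=g(x)-mt\,\beta\Big(\frac{x-x_*}{t}\Big).
\]
Since $\beta(x)=o(|x|)$ at infinity, $\tilde g(x_i)\to g(x_i)$ as $t\to0$. For small $t$ we also have
\[
\tilde g(x_*-t\rho)\ge t\big(m\beta(\rho)-K_*\rho\big)>0,\qquad\tilde g(x_*+t\rho)\le-t\big(m\beta(\rho)-K_*\rho\big)<0 .
\]
Inserting the two points $x_*\mp t\rho$ between $x_0$ and $x_1$ completes the induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:poly}}

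By Lemma \ref{lemma:cone}, $\Gamma$ contains a simplex with $\frac12|z|^2$ in its interior. Each vertex is a finite nonnegative combination of generators. Hence there is a \emph{finite} set $E$ of generators whose cone contains a bounded neighborhood $U$ of $\frac12|z|^2$. By Carath\'eodory's theorem for cones, each point of $U$ is a nonnegative combination of linearly independent elements of $E$, and so of at most $D_d$ of them. The coefficients are bounded uniformly over $U$, because $E$ has only finitely many linearly independent subsets.

For $0<\e\le1$ put $Q_\e(z)=\lambda\e^dQ(z/\e)$. We fix $\lambda>0$ so small that $\frac12|z|^2-\pi Q_\e\in U$ for all such $\e$. This gives lenses $\psi_\e$ with at most $D_d$ masses such that
\[
\pi\psi_\e=\tfrac12|z|^2-\pi Q_\e .
\]
Their centers and scales range over a fixed finite set, and their weights are bounded. In particular, their derivatives of order $d+1$ are bounded in the unit disk, uniformly in $\e$.

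Choose $w_\e$ so that $T_\e=\frac12|z-w_\e|^2-\psi_\e$ has the same gradient at the origin as $Q_\e$. Then all derivatives of $T_\e-Q_\e$ of orders $1,\dots,d$ vanish at the origin. By Taylor's theorem,
\be\label{eq:taylor}
|\nabla(T_\e-Q_\e)(z)|=O(|z|^d),\qquad|z|\le1,
\ee
uniformly in $\e$. The function
\[
\tilde T_\e(z)=T_\e(z)-\lambda\e^d\psi_0(z/\e)
\]
is the time delay function of a lens with at most $D_d+b$ masses. By \eqref{eq:taylor},
\[
\frac1{\lambda\e^d}\,\nabla\big[\tilde T_\e(\e z)\big]=\nabla(Q-\psi_0)(z)+O(\e),\qquad(\e\to0),
\]
uniformly on compact sets. For small $\e$, the boxes of $Q-\psi_0$, dilated by the factor $\e$, are therefore boxes for $\tilde T_\e$. Lemma \ref{lemma:box} finishes the proof.\qed

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $d\ge2$ and $b=n-D_d\ge0$, and take $W$ and $x_0,\dots,x_{2b+1}$ from Lemma \ref{lemma:bumps}. Choose $h>0$ so small that $x_i-\partial_xW(x_i,y)$ has sign $(-1)^{i+1}$ for all $i$ and all $|y|\le h$. Let $B$ exceed the maximum of $|\partial_yW|$ on $[x_0,x_{2b+1}]\times[-h,h]$, and pick points $y_1<\dots<y_d$ in $[-h,h]$. By interpolation there is a polynomial $q$ of degree at most $d$ with $q'(y_j)=(-1)^jB$ for $1\le j\le d$.

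Set $Q=\frac12x^2+q(y)$. Each of the rectangles $[x_i,x_{i+1}]\times[y_j,y_{j+1}]$ is a box for $Q-W$, and Proposition \ref{prop:poly} gives
\[
N_\kappa(n)\ge(d-1)\big(2(n-D_d)+1\big).
\]
For $d=\lfloor\sqrt{2n/3}\rfloor$ we have $D_d=n/3+O(\sqrt n)$. The right hand side is then $\frac{4n}3\sqrt{2n/3}+O(n)$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Write $n-12=p+k$, where $p=\lfloor(n-12)/2\rfloor$, and note that $D_4=12$. Since $\kappa$ is smooth and $\kappa''(0)=0$, we have $M(r)=\kappa(0)r^2+O(r^6)$ near $r=0$. Hence the function
\[
g(r)=\frac{\kappa(0)r^2-M(r)}{r^4}
\]
tends to zero both as $r\to0$ and as $r\to\infty$. It does not vanish identically, since $\kappa$ is not constant. Fix $\rho>0$ with $g(\rho)\ne0$ and put $B=g(\rho)/2$.

For $\Lambda>1$ let $t_i=\Lambda^i$, and define
\[
\psi_1(z)=\sum_{i=1}^pt_i^4\,\phi(z/t_i),\qquad Q(z)=\frac{\kappa(0)}2\Big(\sum_{i=1}^pt_i^2\Big)|z|^2-\frac B4|z|^4 .
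\]
In polar coordinates $z=re^{i\theta}$, the function $Q-\psi_1$ is independent of $\theta$, and
\be\label{eq:rings}
\partial_r(Q-\psi_1)=r^3\Big(\sum_{i=1}^pg(r/t_i)-B\Big).
\ee
Put $r_j=\rho\Lambda^{j/2}$ for $1\le j\le2p+1$. As $\Lambda\to\infty$, the expression in parentheses at $r=r_j$ tends to $(-1)^jB$. We fix $\Lambda$ so large that \eqref{eq:rings} alternates in sign along the radii $r_j$.

Next choose $R>r_{2p+1}$. The potential $W(z)=\log|z^k-R^k|$ of $k$ equal point masses satisfies
\[
\partial_\theta W=\frac{k\,r^kR^k\sin k\theta}{|z^k-R^k|^2}.
\]
For $r_1\le r\le r_{2p+1}$ this has sign $(-1)^l$ on the ray $\theta=\theta_l:=(2l+1)\pi/(2k)$. By \eqref{eq:point}, the same is true for the potential $\tilde W$ of a lens with $k$ masses of sufficiently small scale. For small $\e>0$, the $4pk$ polar rectangles
\[
[r_j,r_{j+1}]\times[\theta_l,\theta_{l+1}],\qquad1\le j\le2p,\quad0\le l<2k,
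\]
are then boxes for $Q-\psi_1-\e\tilde W$. Proposition \ref{prop:poly} with $d=4$ gives
\[
N_\kappa(n)\ge4pk\ge(n-12)^2-1 .
\]

It remains to treat the example. With $s=r^2$ we have
\[
\kappa=\frac{1+2s}{(1+s+s^2)^2},\qquad\frac{d\kappa}{ds}=-\frac{6s(1+s)}{(1+s+s^2)^3},\qquad M=\frac{s(1+s)}{1+s+s^2}.
\]
So $\kappa$ is smooth and decreasing, has finite mass, and satisfies $\kappa''(0)=0$. Each term of the sum in \eqref{eq:lens} is a cubic polynomial in $x,y$ divided by a positive quartic polynomial. Clearing denominators turns \eqref{eq:lens} into two real polynomial equations of degree at most $4n+1$. Nondegenerate images are nondegenerate, and hence isolated, solutions of this system in $\CC^2$. By Bezout's theorem there are at most $(4n+1)^2$ of them.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

\subsection*{The order of growth for Plummer lenses}
Our results do not determine the order of $N_\kappa(n)$ for the Plummer profile. The argument with Bezout's theorem just given yields the upper bound $(2n+1)^2$, while Theorem \ref{thm:smooth} gives a lower bound of order $n^{3/2}$. The loss in our construction comes from spending about $d^2/2$ masses to obtain $d-1$ rows of images. It would be interesting to know whether this cost can be avoided.

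\subsection*{Upper bounds}
We have proved no upper bound in the setting of Theorem \ref{thm:main}. For a general continuous profile we do not even claim that $N_\kappa(n)$ is finite. For the Gaussian profile one may ask whether the maximum is $O(n^2)$, or at least bounded by a polynomial in $n$.

\subsection*{Cusped profiles and comparable masses}
The singular isothermal and Navarro--Frenk--White profiles are unbounded at the center and have power law tails. None of our theorems applies to them, and we leave Problem \ref{prob:main} open in these cases. Our examples also use overlapping masses of very different weights and sizes, so they should not be read as predictions for observed lenses. A linear bound may still hold for identical masses, or for masses with disjoint supports.

\subsection*{Equilibria of Newtonian point masses}
A linear bound has been conjectured for the number of equilibria of $n$ Newtonian point masses in a plane balanced by a centrifugal force \cite{ACLPR}. The method of Section \ref{sec:smooth} does not transfer to that problem. There the potentials of the masses and the quadratic term are all subharmonic in the plane and enter with the same sign, so they cannot cancel to high order as they do in Lemma \ref{lemma:cone}.

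\end{document}
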